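\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\la}{\lambda}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The energy operator in cohomology]{The energy operator on the cohomology of Poisson vertex algebras and vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69; Secondary 17B63, 17B56}
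\keywords{Poisson vertex algebras, variational PVA cohomology, classical cohomology, vertex algebra cohomology, energy operator, Casimir operator.}

\begin{abstract}
We show that the energy operator on the variational cohomology of an arbitrary conformal Poisson vertex superalgebra is diagonalizable, with eigenvalues in $\{0,1\}$. Bakalov, De Sole and Kac proved this for algebras of differential polynomials. Our proof needs only that the translation operator be inner, a condition which is also necessary. It applies as well to Lie conformal, classical Poisson and vertex algebra cohomology. We deduce that the variational cohomology is finite dimensional in each degree whenever the algebra is finitely generated and its weight zero subspace is finite dimensional. For classical and vertex algebra cohomology, this finiteness is shown to fail.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

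In \cite{BDSHK19}, Bakalov, De Sole, Heluani and Kac obtained the cohomology of vertex algebras and of their classical limits from a single construction. A linear superoperad $\mc P$ gives a graded Lie superalgebra $W_{\mc P}$. An algebraic structure is an odd element $X$ of degree one with $[X,X]=0$, and its cohomology is that of $d=\ad X$. Four theories arise in this way: the cohomology $H_{\LC}$ of a Lie conformal superalgebra (LCA) \cite{BKV99}, the variational cohomology $H_{\PV}$ of a Poisson vertex superalgebra (PVA) \cite{DSK13}, the classical cohomology $H_{\cl}$ of a PVA, and the cohomology $H_{\ch}$ of a vertex superalgebra.

A Virasoro element $L$ of a PVA $\mc V$ defines an \emph{energy operator} $E$ on $H_{\PV}(\mc V,M)$, for any conformal module $M$. The main theorem of Bakalov, De Sole and Kac \cite[Theorem 3.26]{BDSK20} says that $E$ is diagonalizable with eigenvalues in $\{0,1\}$, under the assumption that $\mc V$ is a superalgebra of differential polynomials. They deduce that $\dim H^n_{\PV}(\mc V,M)<\infty$ if, in addition, there are finitely many variables, all of positive conformal weight, and $M$ is finitely generated \cite[Theorem 3.29]{BDSK20}. Under the same freeness assumption, variational and classical cohomology agree \cite{BDSHKV21}, and a spectral sequence then controls the bounded cohomology of freely generated vertex algebras \cite{BDSK21}.

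Freeness is used in \cite{BDSK20} to lift every cochain to the \emph{basic complex}, where $E$ is a Lie derivative and Cartan's formula applies. In general such a lift does not exist (Example \ref{ex:wronskian} below), so one has to distinguish the variational complex from the image of the basic one, cf.\ \cite{DSLV25}. De Sole, Heluani and Kac \cite{DSHK24} constructed a basic complex for vertex algebras and found the same obstacle there, caused by the vacuum vector. On the other hand, many algebras of interest are not free. For instance, Butson and Nair \cite{BN26} use the cohomology of singular quotients of the Virasoro PVA to prove the rigidity of the boundary minimal models.

In the present paper, we remove the freeness assumption, in all four theories. Our main result (Theorem \ref{thm:main}) is an explicit operator $h$ of degree $-1$ on the cohomology complex such that
\begin{equation}\label{eq:main}
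E(E-1)=dh+hd\,.
\end{equation}
The only hypothesis is that $L_{(0)}=\partial$ on the algebra and on the module. We need neither the Virasoro relation, nor diagonalizability of $L_{(1)}$, nor any finiteness or boundedness condition. Conversely, if an energy operator is idempotent on the cohomology of the adjoint module, then $\partial=L_{(0)}$ for some $L$.

The idea comes from the classical proof that the Casimir operator acts by zero on Lie algebra cohomology \cite{CE48}. The Lie derivative along $L_\mu$ does not act on our complexes. However, the product of the Lie derivatives along $L_\mu$ and $L_{-\mu}$ does, and it is homotopic to zero. Its coefficient of $\mu^2$ plays the role of the Casimir operator of $\mf{sl}_2$, and it equals $-E(E-1)$.

Next, we describe the two eigenspaces of $E$ in variational cohomology (Theorem \ref{thm:eigen}). The eigenspace for $0$ is always the basic cohomology $\widetilde H_{\PV}$. If $\mc V$ is the algebra of functions on the arc space of an affine superscheme, which may be singular or non-reduced, then
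\begin{equation}\label{eq:split}
H^n_{\PV}(\mc V,M)\simeq\widetilde H^n_{\PV}(\mc V,M)\oplus\widetilde H^{n+1}_{\PV}(\mc V,M)\,,\qquad n\geq0\,.
\end{equation}
Decompositions of this form go back to the computations for the Virasoro and current LCA's in \cite{BKV99}. For a general PVA, \eqref{eq:split} is replaced by a long exact sequence.

From \eqref{eq:main} we obtain that $\dim H^n_{\PV}(\mc V,M)<\infty$ for all finitely generated conformal $\mc V$ and $M$, provided that the weight zero subspace $\mc V_0$ is finite dimensional (Theorem \ref{thm:fin}). The generators may have arbitrary weights and satisfy arbitrary relations. Neither hypothesis on $\mc V$ can be omitted. In contrast, $H^2_{\cl}$ and $H^2_{\ch}$ can be infinite dimensional for conformal algebras with four generators of positive weight (Theorem \ref{thm:inf}). As an illustration of the main theorem, we compute the variational cohomology of the quotients of the Virasoro PVA of central charge zero (Theorem \ref{thm:vir}).

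We work over a field $\mb F$ of characteristic $0$. The parity of a superspace $V$ is denoted by $p$, and that of $\Pi V$ by $\bar p=1-p$. We write $\tint\colon V\to V/\partial V$ for the quotient map, and $a_\la=\sum_{k\geq0}a_{(k)}\la^k/k!$ for the $\la$-action of $a$.

\section{Cohomology complexes and the energy operator}\label{sec:2}

In this section, we recall the four complexes from \cite{BDSHK19,DSK13} in a common notation, and we define the energy operator on each of them.

\subsection{Three operads}\label{sec:2.1}

Let $V$ be a superspace with an even endomorphism $\partial$, and put
$$
V\langle n\rangle=V[\la_1,\dots,\la_n]/\langle\partial+\la_1+\dots+\la_n\rangle\,,
$$
the quotient by the image of the indicated operator. We abbreviate $(\la_1,\dots,\la_n)$ by $\la$. For an even operator $T$ on $V$, we let $T_i$ be its action on the $i$-th factor of $V^{\otimes n}$. In each of the three operads, $\mc P(V)(n)$ consists of linear maps
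$$
Y\colon V^{\otimes n}\otimes A_n\to V\langle n\rangle\,,\qquad v\otimes\alpha\mapsto Y_\la(v\otimes\alpha)\,,
$$
where $A_n$ is a $\mb Z$-graded vector space, subject to the following conditions.

In the \emph{Lie conformal operad}, $A_n=\mb F$ has degree $0$, and
\begin{equation}\label{eq:sesq}
Y_\la\bigl((\partial_i+\la_i)v\bigr)=0\,,\qquad 1\leq i\leq n\,.
\end{equation}

In the \emph{chiral operad}, $A_n=\mb F[(z_i-z_j)^{\pm1}]_{1\leq i<j\leq n}$ is graded by $\deg z_i=1$, and
\begin{equation}\label{eq:sesq-ch}
\begin{split}
Y_\la\bigl((\partial_i+\la_i)v\otimes\alpha\bigr)&=Y_\la(v\otimes\partial_{z_i}\alpha)\,,\\
Y_\la\bigl(v\otimes(z_i-z_j)\alpha\bigr)&=(\partial_{\la_j}-\partial_{\la_i})Y_\la(v\otimes\alpha)\,.
\end{split}
\end{equation}

In the \emph{classical operad}, $A_n$ has as a basis the oriented graphs without loops on the vertices $1,\dots,n$, and $\deg\alpha$ is minus the number of edges of $\alpha$. One imposes the cycle relations: $Y$ vanishes on each graph that is not a forest, and on the sum of the graphs obtained from a given one by deleting one edge of a fixed oriented cycle. Moreover, for each connected component $I$ of a graph $\alpha$,
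\begin{equation}\label{eq:sesq-cl}
\sum_{i\in I}Y_\la\bigl((\partial_i+\la_i)v\otimes\alpha\bigr)=0\,,\qquad
(\partial_{\la_i}-\partial_{\la_j})Y_\la(v\otimes\alpha)=0\quad(i,j\in I)\,.
\end{equation}

The symmetric group permutes all the labels simultaneously, with the Koszul signs. Hence the compositions are determined by the product $\circ_1$. For $Z\in\mc P(V)(k)$ and $v'\in V^{\otimes k}$, this product has the form
\begin{equation}\label{eq:circ}
\begin{split}
&(Y\circ_1Z)_\la(v'\otimes v''\otimes\alpha)\\
&\qquad=Y_{\la_1+\dots+\la_k,\la_{k+1},\dots}
\bigl(Z_{\la_1+x_1,\dots,\la_k+x_k}(v'\otimes\alpha')\otimes v''\otimes\alpha''\bigr)\,.
\end{split}
\end{equation}
In the Lie conformal case, $x_i=0$. In the chiral case, $\alpha=\alpha'\alpha''$, where $\alpha'\in A_k$ and $\alpha''$ has no poles at $z_i=z_j$ for $i,j\leq k$. The operators $x_i=-\partial_{z_i}$ are applied to $\alpha''$, and then one sets $z_1=\dots=z_k$. In the classical case, $\alpha'$ is the subgraph on the first $k$ vertices, and $\alpha''$ is obtained by collapsing it to one vertex. The right side is zero unless $\alpha''$ is a forest, and then $x_i$ is a sum of operators $\partial_j+\la_j$ over a set of indices $j>k$ determined by $\alpha$ and $i$. For $k=0$, the formula means
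\begin{equation}\label{eq:circ0}
(Y\circ_1\tint a)_\la(v\otimes\alpha)=Y_{0,\la}(a\otimes v\otimes\alpha)\,,
\end{equation}
where on the right $\alpha$ has acquired a dummy variable or an isolated vertex.

\subsection{Cohomology complexes}\label{sec:2.2}

Let $C^n(V)=\mc P(\Pi V)(n)^{S_n}$, with parity $\bar p$. Then $C(V)=\bigoplus_{n\geq0}C^n(V)$ is a Lie superalgebra, with bracket
$$
[Y,Z]=Y\Box Z-(-1)^{\bar p(Y)\bar p(Z)}Z\Box Y\,,
$$
where $Y\Box Z$ is the sum of the images of $Y\circ_1Z$ under shuffles \cite[Theorem 3.4]{BDSHK19}. The space $C^0(V)$ is $V/\partial V$, and $C^1(V)$ consists of the endomorphisms commuting with $\partial$. For an even $a\in V$ and an even $D\in C^1(V)$, we have
\begin{equation}\label{eq:brackets}
[\tint a,Y]=-(-1)^{\bar p(Y)}\,Y\circ_1\tint a\,,\qquad
[D,Y]=D\circ Y-\sum_iY\circ D_i\,.
\end{equation}

A structure of an LCA, of a vertex superalgebra, or of a PVA on $V$ is encoded by an odd element $X\in C^2(V)$ with $[X,X]=0$, for the Lie conformal, chiral, or classical operad respectively \cite{BDSHK19}. In all cases,
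\begin{equation}\label{eq:X}
[a_\la b]=(-1)^{p(a)}X_{\la,-\la-\partial}(a\otimes b\otimes1)\,,
\end{equation}
where in the classical case $1$ is the graph without edges. The differential $d=\ad X$ gives the complexes $C_{\LC}$, $C_{\ch}$ and $C_{\cl}$.

For a PVA there is a fourth complex $C_{\PV}\subset C_{\LC}$. It consists of the cochains that satisfy the Leibniz rule
\begin{equation}\label{eq:leib}
\begin{split}
Y_\la(bc\otimes v)&=(-1)^{p(b)\bar p(Y)}(e^{\partial\partial_{\la_1}}b)\,Y_\la(c\otimes v)\\
&\quad+(-1)^{p(c)(p(b)+\bar p(Y))}(e^{\partial\partial_{\la_1}}c)\,Y_\la(b\otimes v)
\end{split}
\end{equation}
in the first argument, and hence by symmetry in every argument. It is a Lie subalgebra containing $C^0_{\LC}$ and $X$ \cite{DSK13}.

If $M$ is a $V$-module, then $V\oplus M$ is an algebra of the same kind as $V$, in which $M$ is an ideal with zero operations. The complex $C(V,M)\subset C(V\oplus M)$ consists of the $M$-valued cochains that vanish as soon as one argument lies in $M$. Its cohomology is $H(V,M)$, and $C(V,V)$ is identified with $C(V)$. A statement without a subscript refers to all four theories.

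\subsection{The energy operator}\label{sec:2.3}

Let $\Theta$ be an even endomorphism of $V$ such that $[\Theta,\partial]=\partial$. In the variational case, we also require that $\Theta$ be a derivation of the product. For $Y$ of arity $n$ and homogeneous $\alpha$, let
\begin{equation}\label{eq:E}
\begin{split}
(EY)_\la(v\otimes\alpha)&=\Bigl(\Theta+\sum_{i=1}^n\la_i\partial_{\la_i}+n+\deg\alpha\Bigr)Y_\la(v\otimes\alpha)\\
&\quad-\sum_{i=1}^nY_\la(\Theta_iv\otimes\alpha)\,.
\end{split}
\end{equation}
In the variational case with $\Theta=L_{(1)}$, this is the energy operator of \cite[Section 3.7]{BDSK20}.

\begin{lemma}\label{lem:E}
The operator $E$ preserves $C(V)$, and $E-1$ is a derivation of its Lie bracket.
\end{lemma}

\begin{proof}
We have $(E-n)Y=\mc E\circ Y-Y\circ\mc E'$, where $\mc E=\Theta+\sum_i\la_i\partial_{\la_i}$ acts on the target and $\mc E'=\sum_i\Theta_i-\deg$ acts on the source. Say that an operator has weight $w$ if its commutator with $\mc E$, respectively $\mc E'$, is $w$ times itself. Then $\partial$, $\partial_i$, $\la_i$ and $\partial_{z_i}$ have weight $1$, while $\partial_{\la_i}$ and $z_i-z_j$ have weight $-1$. Thus $\mc E$ acts on $V\langle n\rangle$. Each of the conditions in Section \ref{sec:2.1} is homogeneous, so it holds for $EY$ if it holds for $Y$. The same is true of \eqref{eq:leib}, because $[\mc E,e^{\partial\partial_{\la_1}}b]=e^{\partial\partial_{\la_1}}(\Theta b)$. Clearly, $E$ commutes with permutations.

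In \eqref{eq:circ}, each variable of $Y$ and $Z$ is replaced by an expression of weight $1$, and $\deg\alpha=\deg\alpha'+\deg\alpha''$. The arity minus one is additive as well. Finally, the action of $\Theta$ on the output of $Z$ cancels its action on the first input of $Y$. Hence $E-1$ is a derivation of $\circ_1$, and so of the bracket.
\end{proof}

\begin{definition}
We call $\Theta$ a \emph{weight operator} of the algebra $V$ if $EX=X$. In this case $E$ is called the associated \emph{energy operator}.
\end{definition}

For example, any grading by conformal weights defines a weight operator, whether or not it comes from a Virasoro element. By Lemma \ref{lem:E}, an energy operator commutes with $d$, so it acts in cohomology.

\section{The Casimir homotopy}\label{sec:3}

In this section, we prove the main theorem. We first extend cochains to a loop algebra, on which all the Lie derivatives that we need are defined, and then we expand them in the loop parameter.

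\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Let $V$ be an LCA, a PVA or a vertex superalgebra, and consider any of the corresponding complexes $C_{\LC}$, $C_{\PV}$, $C_{\cl}$, $C_{\ch}$.
\begin{enumerate}[(a)]
\item
Let $M$ be a $V$-module, and let $L\in V$ be an even element such that $L_{(0)}=\partial$ on $V$ and on $M$. Then $\Theta=L_{(1)}$ is a weight operator of $V\oplus M$, and there are linear maps $h\colon C^{n}(V,M)\to C^{n-1}(V,M)$ such that
$$
E(E-1)=dh+hd\,.
$$
In particular, $E$ is diagonalizable on $H(V,M)$, with eigenvalues in $\{0,1\}$.
\item
Conversely, suppose that $V$ has a weight operator for which $2$ is not an eigenvalue of $E$ on $H^1(V,V)$. Then $\partial=L_{(0)}$ for some even $L\in V$.
\end{enumerate}
\end{theorem}

\subsection{Loop extension of cochains}

Let $\widehat V=V[t,t^{-1}]$, with the endomorphism $\widehat\partial=\partial+t\partial_t$. In the variational case, we give it the product of $V\otimes\mb F[t,t^{-1}]$. For $m\in\mb Z^n$ and $v=v_1\otimes\dots\otimes v_n$, write
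$$
vt^m=v_1t^{m_1}\otimes\dots\otimes v_nt^{m_n}\,,\qquad |m|=m_1+\dots+m_n\,.
$$
We extend $Y\in C^n(V)$ to $\widehat V$ by
\begin{equation}\label{eq:hat}
\widehat Y_\la(vt^m\otimes\alpha)=Y_{\la+m}(v\otimes\alpha)\,t^{|m|}\,.
\end{equation}
For $Y=X$, this is the usual affinization (cf.\ \cite{K98}). Note that $\widehat Y$ preserves the total degree in $t$. Any cochain $Z$ of $\widehat V$ with this property restricts to a cochain $\rho Z$ of $V=Vt^0$. The restriction $\rho$ respects brackets, and $\rho\widehat Y=Y$.

\begin{lemma}\label{lem:hat}
The map $Y\mapsto\widehat Y$ is a homomorphism of Lie superalgebras $C(V)\to C(\widehat V)$.
\end{lemma}

\begin{proof}
On $vt^m$, the operator $\widehat\partial_i+\la_i$ acts as $\partial_i+(\la_i+m_i)$. On $V[\la]t^{|m|}$, the operator $\widehat\partial+\sum_i\la_i$ acts as $\partial+\sum_i(\la_i+m_i)$. The substitution $\la\mapsto\la+m$ commutes with each $\partial_{\la_i}$. Therefore \eqref{eq:hat} is well defined, and each condition of Section \ref{sec:2.1} for $\widehat Y$ is the same condition for $Y$, evaluated at $\la+m$. For the Leibniz rule one uses, in addition, that
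$$
e^{\widehat\partial\partial_{\la_1}}(bt^r)=t^r\,(e^{\partial\partial_{\la_1}}b)\,e^{r\partial_{\la_1}}\,.
$$

Now evaluate $\widehat Y\circ_1\widehat Z$ on $vt^m\otimes\alpha$ by \eqref{eq:circ}. The output of $\widehat Z$ has degree $m_1+\dots+m_k$ in $t$, so the first variable of $Y$ becomes $\sum_{i\leq k}(\la_i+m_i)$. The operators $x_i$ involve $\la$ and $\widehat\partial$ only through $\widehat\partial_j+\la_j$. We thus obtain $(Y\circ_1Z)_{\la+m}(v\otimes\alpha)\,t^{|m|}$. Since \eqref{eq:hat} also commutes with permutations, it respects brackets.
\end{proof}

Fix an even $L\in V$ with $L_{(0)}=\partial$, and let $\Theta=L_{(1)}$. By sesquilinearity, $[\Theta,\partial]=\partial$, and in a PVA $\Theta$ is a derivation of the product. For $\mu\in\mb Z$, set
$$
\ell_\mu=\tint Lt^\mu\in C^0(\widehat V)\,,\qquad D_\mu=[\widehat X,\ell_\mu]\in C^1(\widehat V)\,.
$$
By \eqref{eq:circ0}, \eqref{eq:X} and \eqref{eq:hat},
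\begin{equation}\label{eq:D}
D_\mu(at^r)=(L_\mu a)\,t^{r+\mu}\,,\qquad a\in V\,,\ r\in\mb Z\,.
\end{equation}
We define operators on $C(V)$ by
$$
h_\mu Y=\rho\bigl[D_\mu,[\ell_{-\mu},\widehat Y]\bigr]\,,\qquad
\Omega_\mu Y=\rho\bigl[D_\mu,[D_{-\mu},\widehat Y]\bigr]\,.
$$
Both double brackets preserve the degree in $t$, so $\rho$ can be applied.

\begin{lemma}\label{lem:homotopy}
For every $\mu\in\mb Z$, we have $\Omega_\mu=dh_\mu+h_\mu d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hat}, $[\widehat X,\widehat X]=0$, hence $[\widehat X,D_\mu]=0$. The elements $\widehat X$ and $\ell_{-\mu}$ are odd, and $D_\mu$ is even. So the Jacobi identity gives
$$
\bigl[\widehat X,[D_\mu,[\ell_{-\mu},\widehat Y]]\bigr]
+\bigl[D_\mu,[\ell_{-\mu},[\widehat X,\widehat Y]]\bigr]
=\bigl[D_\mu,[D_{-\mu},\widehat Y]\bigr]\,.
$$
Now apply $\rho$, and use that $[\widehat X,\widehat Y]=\widehat{dY}$.
\end{proof}

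\subsection{Expansion of the Lie derivative}

For $n\geq1$, we identify $V\langle n\rangle$ with $V[\la_1,\dots,\la_{n-1}]$ by eliminating $\la_n$, and likewise for $\widehat V$. On the space of \emph{all} linear maps $Y\colon V^{\otimes n}\otimes A_n\to V[\la_1,\dots,\la_{n-1}]$, define
\begin{equation}\label{eq:lie}
(\mc L(\mu)Y)_\la(v\otimes\alpha)
=L_\mu\bigl(Y_\la(v\otimes\alpha)\bigr)-\sum_{i=1}^nY_{\la+\mu e_i}\bigl((L_\mu)_iv\otimes\alpha\bigr)\,.
\end{equation}
Here $e_1,\dots,e_n$ is the standard basis of $\mb Z^n$, and the shift by $\mu e_n$ has no effect. The right side is a polynomial in $\mu$, and we write $\mc L(\mu)=\sum_{k\geq0}\mu^k\mc L_k$. For a cochain $Y$ and $\mu\in\mb Z$, formulas \eqref{eq:brackets} and \eqref{eq:D} give
\begin{equation}\label{eq:DY}
[D_\mu,\widehat Y]_\la(vt^m\otimes\alpha)=(\mc L(\mu)Y)_{\la+m}(v\otimes\alpha)\,t^{|m|+\mu}\,.
\end{equation}
The same computation, done twice, gives
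\begin{equation}\label{eq:Omega}
\Omega_\mu Y=\mc L(\mu)\mc L(-\mu)Y\,.
\end{equation}

\begin{lemma}\label{lem:L01}
For $n\geq1$ and $Y\in C^n(V)$, we have $\mc L_0Y=0$ and $\mc L_1Y=(E-1)Y$.
\end{lemma}

\begin{proof}
Sum the sesquilinearity conditions over all $i$, or over all connected components. In the chiral case, use that $\sum_i\partial_{z_i}\alpha=0$. We get
$$
\sum_{i=1}^nY_\la(\partial_iv\otimes\alpha)=-\sum_{i=1}^n\la_iY_\la(v\otimes\alpha)=\partial\bigl(Y_\la(v\otimes\alpha)\bigr)\,.
$$
Since $L_{(0)}=\partial$, this says that $\mc L_0Y=0$. Comparing the coefficient of $\mu$ in \eqref{eq:lie} with \eqref{eq:E}, we see that the second claim amounts to
\begin{equation}\label{eq:euler}
-\sum_{i<n}\partial_{\la_i}Y_\la(\partial_iv\otimes\alpha)
=\Bigl(\sum_{i<n}\la_i\partial_{\la_i}+n-1+\deg\alpha\Bigr)Y_\la(v\otimes\alpha)\,.
\end{equation}
In the Lie conformal and variational cases, this is immediate from \eqref{eq:sesq}.

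In the chiral case, the first condition in \eqref{eq:sesq-ch} produces one extra term on the left. By the second condition and Euler's formula, this term is
$$
-\sum_{i<n}\partial_{\la_i}Y_\la(v\otimes\partial_{z_i}\alpha)
=Y_\la\Bigl(v\otimes\sum_{i<n}(z_i-z_n)\partial_{z_i}\alpha\Bigr)
=(\deg\alpha)\,Y_\la(v\otimes\alpha)\,,
$$
as required.

In the classical case, we may assume that $\alpha$ is a forest. Let $I_1,\dots,I_s$ be its components, with $n\in I_s$. Then $s=n+\deg\alpha$. By \eqref{eq:sesq-cl}, all values of $Y$ on this graph are polynomials in the sums $\Lambda_r=\sum_{i\in I_r}\la_i$ with $r<s$, and the left side of \eqref{eq:euler} equals $\sum_{r<s}\partial_{\Lambda_r}\bigl(\Lambda_rY_\la(v\otimes\alpha)\bigr)$. This is the right side.
\end{proof}

\begin{lemma}\label{lem:casimir}
For $n\geq0$ and $Y\in C^n(V)$, each value of $\Omega_\mu Y$ is a polynomial in $\mu$. Its coefficient of $\mu^2$ is the corresponding value of $-E(E-1)Y$.
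\end{lemma}

\begin{proof}
Let $n\geq1$. On $V$ we have $[\partial,L_\mu]=-\mu L_\mu$. Hence $[\mc L_0,\mc L(\mu)]=-\mu\mc L(\mu)$ on the space of all linear maps, and in particular $[\mc L_0,\mc L_2]=-\mc L_1$. By \eqref{eq:Omega}, the coefficient of $\mu^2$ is
$$
(\mc L_0\mc L_2-\mc L_1^2+\mc L_2\mc L_0)Y=(2\mc L_2\mc L_0-\mc L_1-\mc L_1^2)Y\,.
$$
Lemma \ref{lem:L01}, applied to the cochains $Y$ and $(E-1)Y$, shows that this equals $-E(E-1)Y$.

For $n=0$ and $Y=\tint a$, we have $\Omega_\mu Y=\tint L_\mu L_{-\mu}a$. Since $L_{(2)}\partial=\partial L_{(2)}+2L_{(1)}$, the coefficient of $\mu^2$ is $\tint(L_{(1)}-L_{(1)}^2)a=-E(E-1)Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To prove (a), we apply the above constructions to the algebra $V\oplus M$. By \eqref{eq:DY}, the equality $[D_\mu,\widehat X]=0$ means that $\mc L(\mu)X=0$ for all $\mu\in\mb Z$. Hence $(E-1)X=\mc L_1X=0$, so $\Theta$ is a weight operator.

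By \eqref{eq:circ0}, \eqref{eq:brackets} and \eqref{eq:D}, we have
\begin{equation}\label{eq:h}
\begin{split}
-(-1)^{\bar p(Y)}(h_\mu Y)_\la(v\otimes\alpha)
&=L_\mu\bigl(Y_{-\mu,\la}(L\otimes v\otimes\alpha)\bigr)\\
&\quad-\sum_iY_{-\mu,\la+\mu e_i}\bigl(L\otimes(L_\mu)_iv\otimes\alpha\bigr)\,,
\end{split}
\end{equation}
where any polynomial representatives of the values of $Y$ may be used. Thus $h_\mu$ preserves $C(V,M)$, and each value of $h_\mu Y$ is a polynomial function of $\mu\in\mb Z$. Define the corresponding value of $hY$ to be minus the coefficient of $\mu^2$ in this polynomial.

Each condition in the definition of a cochain is a linear relation among finitely many of its values. It holds for $h_\mu Y$ for all $\mu\in\mb Z$, so it holds for $hY$. By \eqref{eq:circ}, each value of $dZ$ is a fixed linear function of finitely many values of $Z$, so $d$ commutes with taking the coefficient of $\mu^2$. Lemmas \ref{lem:homotopy} and \ref{lem:casimir} now give $E(E-1)=dh+hd$. In particular, $E^2=E$ in cohomology.

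For (b), note that $\partial\in C^1(V)$ is a cocycle. By \eqref{eq:E},
$$
E\partial=(\Theta+1)\partial-\partial\Theta=2\partial\,.
$$
Hence its class is zero, that is, $\partial=d\tint L=L_{(0)}$ for some even $L$.
\end{proof}

\section{The two eigenspaces in variational PVA cohomology}\label{sec:4}

In this section, we compare the eigenspaces of $E$ with the basic cohomology. We use the terminology of \cite{BDSK20}. A PVA $\mc V$ is \emph{conformal} if it has an even element $L$ with $[L_\la L]=(\partial+2\la)L+\frac c{12}\la^3$ for some $c\in\mb F$, such that $L_{(0)}=\partial$ and $L_{(1)}$ is diagonalizable. A module $M$ is \emph{conformal} if the last two conditions hold on $M$. We denote the eigenspaces of $L_{(1)}$ by $\mc V_\Delta$ and $M_\Delta$.

Fix such $\mc V$ and $M$, and let $C=C_{\PV}(\mc V,M)$. By Theorem \ref{thm:main}, its cohomology decomposes as $H^n=H^n_0\oplus H^n_1$ according to the eigenvalue of $E$. Let $\epsilon=\ad\tint L\colon C^{n+1}\to C^n$ be the contraction with $L$. It anticommutes with $d$, because $\ad\partial=0$. It raises the eigenvalues of $E$ by $1$, by Lemma \ref{lem:E}.

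\subsection{The basic complex}

The basic complex $(\widetilde C,\widetilde d)$ is defined by the same formulas as $C$, with $M\langle n\rangle$ replaced by $M[\la_1,\dots,\la_n]$. We denote its cohomology by $\widetilde H$, and the natural morphism of complexes by $\pi\colon\widetilde C\to C$. We will use the following facts from \cite[Sections 2.6, 3.6 and Lemma 3.27]{BDSK20}, none of which requires freeness.

The operator $\partial+\la_1+\dots+\la_n$ defines an endomorphism $\partial$ of the complex $\widetilde C$. It is injective in degrees $n\geq1$, and its image is $\ker\pi$. Formula \eqref{eq:E} defines an operator $\widetilde E$ on $\widetilde C$, with $\pi\widetilde E=E\pi$ and $\widetilde E\partial=\partial(\widetilde E+1)$. Let $\iota_k\widetilde Y$ be the coefficient of $\mu^k$ in $-(-1)^{\bar p(\widetilde Y)}\widetilde Y_{\mu,\la}(L\otimes\,\cdot\,)$. With this choice of sign, $\pi\iota_0=\epsilon\pi$, and Cartan's formula gives
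\begin{equation}\label{eq:cartan}
\widetilde d\iota_0+\iota_0\widetilde d=\partial\,,\qquad
\widetilde d\iota_1+\iota_1\widetilde d=\widetilde E\,.
\end{equation}

Let $Q=C/\pi\widetilde C$. We say that $\mc V$ is an \emph{arc algebra} if, as a differential superalgebra, it is the quotient of a superalgebra of differential polynomials in variables $u_i$ by a differential ideal generated by elements of $\mb F[u_i]$. No assumption is made on the $\la$-bracket.

\begin{theorem}\label{thm:eigen}
Let $\mc V$ be a conformal PVA and $M$ be a conformal $\mc V$-module.
\begin{enumerate}[(a)]
\item The map $\pi$ induces isomorphisms $\widetilde H^n\simeq H^n_0$ for all $n\geq0$.
\item There is a long exact sequence
$$
0\to H^1_0\xrightarrow{\epsilon}H^0_1\to\dots\to
H^{n+1}_0\xrightarrow{\epsilon}H^n_1\to H^n(Q)\to H^{n+2}_0\to\cdots\,.
$$
\item If $\mc V$ is an arc algebra, then $Q=0$. Hence $\epsilon\colon H^{n+1}_0\to H^n_1$ is bijective for all $n\geq0$, and \eqref{eq:split} holds.
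\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lift}
The images of $\epsilon$ and of $E-1$ lie in $\pi\widetilde C$.
\end{lemma}

\begin{proof}
In degree $0$ the map $\pi$ is surjective, so let $n\geq1$. Consider
$$
N=M[\mu,\la_1,\dots,\la_n]/\langle\partial+\mu+\la_1+\dots+\la_n\rangle\,.
$$
The natural map $M[\la_1,\dots,\la_n]\to N$ is bijective. It commutes with the $\la_i$, with permutations, and with the operators $e^{\partial\partial_{\la_i}}b$. Thus a basic $n$-cochain is the same as a map $\mc V^{\otimes n}\to N$ satisfying sesquilinearity, symmetry and the Leibniz rule. In these terms, $\pi$ is reduction modulo $\mu$. For $Y\in C^{n+1}$, the map $Y_{\mu,\la}(L\otimes\,\cdot\,)$ is such a cochain, and it lifts $\pm\epsilon Y$.

Now let $Y\in C^n$. Eliminating $\la_n$, we also have $N\simeq M[\la_1,\dots,\la_{n-1}][\mu]$, so $\mc L(\mu)Y$ is a map $\mc V^{\otimes n}\to N$. By \eqref{eq:DY}, it satisfies the three conditions after specializing $\mu$ to any integer. Hence it satisfies them in $N$. By Lemma \ref{lem:L01}, $\mc L(\mu)Y=\mu T$, where $T\equiv(E-1)Y$ modulo $\mu$. Since $\mu$ is injective on $N$, the map $T$ is a basic cochain, and $\pi T=(E-1)Y$.
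\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Since $\partial$ is injective in positive degrees, every cocycle of $\partial\widetilde C$ has the form $\partial\widetilde Z$ with $\widetilde d\widetilde Z=0$. For the same reason, $\partial$ induces isomorphisms $\widetilde H^{n+1}\simeq H^{n+1}(\partial\widetilde C)$ for $n\geq0$. By \eqref{eq:cartan}, $\partial\widetilde Z=\widetilde d\iota_0\widetilde Z$, so the maps $H^n(\partial\widetilde C)\to\widetilde H^n$ vanish. We obtain short exact sequences
$$
0\to\widetilde H^n\to H^n(\pi\widetilde C)\to\widetilde H^{n+1}\to0\,,
$$
which are split by $[\widetilde Z]\mapsto[\pi\iota_0\widetilde Z]=\epsilon[\pi\widetilde Z]$. By \eqref{eq:cartan} again, $\widetilde E$ vanishes on $\widetilde H$. Therefore $E$ acts on $H^n(\pi\widetilde C)$ by $0$ on the summand $\widetilde H^n$, and by $1$ on the summand $\widetilde H^{n+1}$. By Lemma \ref{lem:lift}, it acts on $Q$ by $1$. Claims (a) and (b) follow by decomposing the long exact sequence of $0\to\pi\widetilde C\to C\to Q\to0$ into eigenspaces of $E$.

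For (c), we adapt the averaging argument of \cite[Lemma 3.17]{BDSK20}. Write $\mc V=P/I$ as in the definition of an arc algebra, and let $Y\in C^n$ with $n\geq1$. Let $s_j\colon M\langle n\rangle\to M[\la_1,\dots,\la_n]$ pick the representative that does not involve $\la_j$, and put $s=\frac1n\sum_js_j$. The operators $e^{\partial\partial_{\la_i}}b$ commute with $\partial+\la_1+\dots+\la_n$, and they preserve the polynomials not involving $\la_j$. So they commute with $s$, as do the permutations. Hence $s\circ Y$ satisfies symmetry and the Leibniz rule.

Since $P$ is free, there is a unique map $\widetilde Y\colon P^{\otimes n}\to M[\la_1,\dots,\la_n]$ which satisfies sesquilinearity, symmetry and the Leibniz rule, and which agrees with $s\circ Y$ on the variables $u_i$. By the Leibniz rule, the two maps agree on $\mb F[u_i]^{\otimes n}$. In particular, $\widetilde Y(f\otimes u_{i_2}\otimes\dots\otimes u_{i_n})=0$ for each generator $f\in\mb F[u_i]$ of $I$. As $IM=0$, sesquilinearity and the Leibniz rule imply that $\widetilde Y$ vanishes on $I\otimes P^{\otimes(n-1)}$. So $\widetilde Y$ is a basic cochain of $\mc V$. Finally, $\pi\widetilde Y=Y$, because this holds on the generators.
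\end{proof}

\subsection{A cocycle that does not lift}

Given a family of variables $x_i$ and weights $\Delta_i\in\mb F$, let $R$ be the purely even LCA with $\mb F[\partial]$-basis $L,x_i$ and
\begin{equation}\label{eq:R}
[L_\la L]=(\partial+2\la)L\,,\qquad [L_\la x_i]=(\partial+\Delta_i\la)x_i\,,\qquad[{x_i}_\la x_j]=0\,.
\end{equation}
Its symmetric algebra $S(R)$ is a conformal PVA. We write $a'=\partial a$ and $a^{(k)}=\partial^ka$. The next example shows that Theorem \ref{thm:eigen}(c) does not extend to all PVA's.

\begin{example}\label{ex:wronskian}
Take two variables $x,y$ of weight $1$. The element $w=xy'-x'y$ satisfies $[L_\la w]=(\partial+3\la)w$, so the differential ideal that it generates is a PVA ideal. Let $\mc V=M$ be the quotient of $S(R)$ by this ideal. It is graded by the conformal weight and by the degrees in $x$ and in $y$. The degree in $x$ is a $1$-cocycle $D$ with $ED=D$.

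Suppose that $D=\pi\widetilde D$. Passing to a homogeneous component, we may assume that $\widetilde D$ preserves the three gradings, where $\la$ has conformal weight $1$. This forces $\widetilde D_\la(x)=x$ and $\widetilde D_\la(y)=0$. Then
$$
0=\widetilde D_\la(w)=xy'+(e^{\partial\partial_\la}y)(\la x)=2xy'+\la\,xy\,,
$$
which is false, because $xy\neq0$ in $\mc V$. Since $\epsilon C^2+dC^0\subset\pi\widetilde C$, the class $[D]\in H^1_1$ is not in the image of $\epsilon$.
\end{example}

\section{Finite dimensionality}\label{sec:5}

In this section, we remove the freeness and positivity assumptions from \cite[Theorem 3.29]{BDSK20}. We then show that the resulting statement is special to variational cohomology.

\subsection{Variational PVA cohomology}

\begin{theorem}\label{thm:fin}
Let $\mc V$ be a conformal PVA which is finitely generated as a differential superalgebra, and let $M$ be a conformal $\mc V$-module. Then $\dim H^n_{\PV}(\mc V,M)<\infty$ for all $n\geq0$ in each of the following cases:
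\begin{enumerate}[(a)]
\item all the weight spaces $M_\Delta$ are finite dimensional;
\item $\dim\mc V_0<\infty$, and $M$ is generated by finitely many elements under $\partial$ and multiplication by $\mc V$.
\end{enumerate}
\end{theorem}

We choose generators $u_1,\dots,u_N$ of $\mc V$ that are homogeneous for the parity and have conformal weights $\Delta_1,\dots,\Delta_N$.

\begin{lemma}\label{lem:below}
If $M$ is a conformal module and $\dim M_\Delta<\infty$, then $M_{\Delta-k}=0$ for all sufficiently large integers $k$.
\end{lemma}

\begin{proof}
Choose $r$ such that $\deg_\la(L_\la m)\leq r$ for all $m\in M_\Delta$. Let $0\neq m\in M_{\Delta-k}$, where $k\geq0$ and $k\neq\Delta$. Then $L_\la m\neq0$, so $L_\la(\partial^km)=(\partial+\la)^kL_\la m$ has degree at least $k$. Hence $k\leq r$.
\end{proof}

\begin{lemma}\label{lem:weights}
In Theorem \ref{thm:fin}, condition (b) implies condition (a).
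\end{lemma}

\begin{proof}
Let $m_j$ be finitely many homogeneous generators of $M$, of weights $\delta_j$. The space $M_\Delta$ is spanned by the monomials
\begin{equation}\label{eq:monomial}
u_{i_1}^{(k_1)}\cdots u_{i_s}^{(k_s)}\,\partial^{k_0}m_j\,,\qquad
k+\sum_{i=1}^Nd_i\Delta_i=\Delta-\delta_j\,,
\end{equation}
where $k=k_0+\dots+k_s$, and $d_i$ is the number of factors with lower index $i$.

We claim that $k$ is bounded on the nonzero monomials \eqref{eq:monomial}. Otherwise, there is a sequence of them along which $k\to\infty$, the index $j$ is fixed, and each ratio $d_i/k$ has a limit in $[0,\infty]$. Let $S$ be the set of those $i$ for which the limit is nonzero. Choose $r$ such that eventually $k\leq rd_i$ for all $i\in S$. For $i\in S$, at least half of the $d_i$ factors with index $i$ then have order at most $2r$. After passing to a subsequence, we find $r_i\leq2r$ such that the exponent of $u_i^{(r_i)}$ tends to infinity for every $i\in S$. Hence $\prod_{i\in S}u_i^{(r_i)}$ is not nilpotent.

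In characteristic $0$, the nilpotent elements form a differential ideal. The quotient by it is reduced and commutative, and there $ab=0$ implies $a\,\partial b=0$. It follows that $\prod_{i\in S}u_i$ is not nilpotent, so no monomial in the $u_i$ with $i\in S$ is nilpotent. On the other hand, by Lemma \ref{lem:below} applied to $\mc V_0$, all elements of negative integer weight are nilpotent. Therefore $-1\notin\sum_{i\in S}\mb Q_{\geq0}\Delta_i$. By Farkas' lemma, there is a $\mb Q$-linear map $\varphi\colon\mb F\to\mb Q$ such that $\varphi(1)=1$ and $\varphi(\Delta_i)\geq0$ for $i\in S$. Applying $\varphi$ to the equation in \eqref{eq:monomial}, we get
$$
1+\sum_{i\notin S}\frac{d_i}k\,\varphi(\Delta_i)\leq\frac{\varphi(\Delta-\delta_j)}k\,.
$$
In the limit this reads $1\leq0$, which proves the claim.

Thus we need only finitely many of the variables $u_i^{(k)}$ and of the vectors $\partial^{k_0}m_j$. By Dickson's lemma, among the formal monomials \eqref{eq:monomial} in these letters, finitely many are minimal under divisibility. Any other is a minimal one times a monomial of weight $0$. So $M_\Delta$ is a finitely generated $\mc V_0$-module, and it is finite dimensional.
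\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
By Lemma \ref{lem:weights}, we may assume (a). A cochain $Y$ is determined by the finitely many values $Y_\la(u_{i_1}\otimes\dots\otimes u_{i_n})\in M\langle n\rangle$. By \eqref{eq:E}, the operator $E$ is therefore diagonalizable on $C^n_{\PV}(\mc V,M)$. Moreover, $EY=eY$ if and only if these values have weights $e+\Delta_{i_1}+\dots+\Delta_{i_n}-n$, where each $\la_i$ has weight $1$.

The subspace of $M\langle n\rangle$ of a given weight $\Delta$ is a quotient of
$$
\bigoplus_{k\geq0}M_{\Delta-k}\otimes\mb F[\la_1,\dots,\la_n]_k\,,
$$
which is finite dimensional by Lemma \ref{lem:below}. Hence the eigenspaces of $E$ in $C^n_{\PV}(\mc V,M)$ are finite dimensional. By Theorem \ref{thm:main}, only two of them contribute to the cohomology.
\end{proof}

\begin{example}\label{ex:sharp}
Neither hypothesis on $\mc V$ in case (b) can be omitted, even for $M=\mc V=S(R)$ with $R$ as in \eqref{eq:R}.

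First, take two variables $x,y$ of weight $0$. The elements $a=x^ky'$ satisfy $[L_\la a]=(\partial+\la)a$, so $a_{(0)}$ kills all the generators. The cocycles $\tint x^ky'$ with $k\geq1$ are linearly independent, as one sees by taking the variational derivative in $x$. Hence $\dim H^0_{\PV}=\infty$.

Second, take one variable $x_i$ of each integer weight $i\geq2$. Then $\mc V_0=\mb F$ and $\mc V_1=0$, so there are no nonzero weight-preserving inner derivations. The degrees in the $x_i$ thus give $\dim H^1_{\PV}=\infty$.
\end{example}

\subsection{Classical and vertex algebra cohomology}

\begin{theorem}\label{thm:inf}
There is a conformal PVA $V$, generated as a differential algebra by four elements of weights $2,1,1,1$, such that $\dim H^2_{\cl}(V,V)=\infty$. There is also a conformal vertex algebra $V$, strongly generated by four elements of the same weights, such that $\dim H^2_{\ch}(V,V)=\infty$.
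\end{theorem}

\begin{proof}
Let $R$ be as in \eqref{eq:R}, with three variables $x,y,z$ of weight $1$. Let $U$ be either the PVA $S(R)$ or the universal enveloping vertex algebra of $R$. In the PVA case, we let $a_{(-k-1)}$ be the multiplication by $a^{(k)}/k!$, so that the modes $a_{(k)}$ are defined for all $k\in\mb Z$ in both cases. The algebra $U$ is graded by the conformal weight and by the tridegree in $(x,y,z)$. It has an automorphism $\tau$ exchanging $y$ and $z$.

Let $P\subset U$ be the algebra of differential polynomials in $x,y,z$, and let $\mf m\subset P$ be its augmentation ideal. By the PBW theorem, $U=B\otimes P$, where $B$ is the span of the ordered monomials in the negative modes of $L$. Call an ideal $J\subset P$ \emph{invariant} if $L_{(k)}J\subset J$ for all $k\geq0$. For such $J$, commuting modes past $B$ shows that $BJ=B\otimes J$ is an ideal of $U$, and that
\begin{equation}\label{eq:modes}
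a_{(k)}BJ\subset B\mf mJ\,,\qquad a\in\{x,y,z\}\,,\ k\in\mb Z\,.
\end{equation}

For $k\geq1$, let $F_k$ be the span of the elements $x^ky^{(i)}y^{(j)}$ with $i+j\leq2k$. It is stable under $L_{(r)}$ for $r\geq1$. Hence the differential ideal $I\subset P$ generated by all the $F_k$ is invariant. We set
$$
J=I+\mf m\,\tau(I)\,,\qquad V=U/BJ\,.
$$

We first check that $f_k=x^k(z^{(k)})^2$ is nonzero in $V$. An element of $J$ of tridegree $(k,0,2)$ is a combination of derivatives of elements of $\tau(F_l)$ with $l<k$, whose coefficients are differential polynomials in $x$. Suppose that $f_k\in J$, and apply the differential homomorphism $x\mapsto1$. Then $(z^{(k)})^2$ lies in the $\mb F[\partial]$-span of the $z^{(i)}z^{(j)}$ with $i+j<2k$. Comparing weights, we see that it is a total derivative. This is impossible, since its variational derivative is $2(-1)^kz^{(2k)}$.

Define $\theta_k\colon BJ\to V$ by taking the component of tridegree $(k,2,0)$, applying $\tau$, and projecting to $V$. This map commutes with all the modes of $L$, in particular with $\partial$. In tridegree $(k,2,0)$, the ideals $J$ and $\mf mJ$ coincide with $I$ and $\mf mI$, respectively. Since $\tau(\mf mI)\subset J$, it follows from \eqref{eq:modes} that
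$$
\theta_k\circ a_{(r)}=0=a_{(r)}\circ\theta_k\,,\qquad a\in\{x,y,z\}\,,\ r\in\mb Z\,.
$$
So $\theta_k$ is a weight-preserving homomorphism of $U$-modules. As $\theta_k(\tau f_l)=\delta_{kl}f_k$, the span $\mc T$ of the $\theta_k$ is infinite dimensional.

It remains to map $\mc T$ to $H^2(V,V)$ with finite-dimensional kernel, which we do by the usual transgression. If $\partial v=0$, then $L_\la v=0$. So the positive weight part of $V$ is a torsion-free graded $\mb F[\partial]$-module, and hence it is free. Also $V_0=\mb F1$. Therefore there is an $\mb F[\partial]$-linear projection $U\to BJ$. By composing with it, we extend each $\theta\in\mc T$ to a cochain $\phi\in C^1(U,V)$. The coboundary
$$
d\phi=X\circ(\phi\otimes1+1\otimes\phi)-\phi\circ X
$$
vanishes when one argument lies in $BJ$, because $\theta$ is a module homomorphism and $BJ$ acts by zero on $V$. So $d\phi$ is the pullback of a cocycle $Y_\theta\in C^2(V,V)$, which depends linearly on $\theta$.

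If $Y_\theta=d\psi$, then $\phi$ minus the pullback of $\psi$ is a derivation $U\to V$ extending $\theta$. So is its weight-preserving component. A weight-preserving derivation is determined by its values on $L,x,y,z$, which lie in the finite-dimensional spaces $V_2$ and $V_1$. Hence the kernel of $\theta\mapsto[Y_\theta]$ is finite dimensional.
\end{proof}

\section{Cohomology of the quotients of the Virasoro PVA}\label{sec:6}

In this section, we apply Theorem \ref{thm:main} to a family of PVA's that are not free. Let $\mc Vir^0=\mb F[L^{(k)}\mid k\geq0]$, with $[L_\la L]=(\partial+2\la)L$. Its variational cohomology is one dimensional in degrees $0,2,3$ and zero otherwise \cite[Section 4.4]{BDSK20}, and we follow the weight count used there. The quotients by the differential ideals generated by the powers of $L$ are studied in \cite{BN26}. Here the ideal is arbitrary.

\begin{theorem}\label{thm:vir}
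Let $I\subset\mc Vir^0$ be a nonzero PVA ideal not containing $L$, and let $\mc V=\mc Vir^0/I$. Then $H^0_{\PV}(\mc V,\mc V)=\mb F\tint1$, and $H^n_{\PV}(\mc V,\mc V)=0$ for $n\neq0,2$. The space $H^2_{\PV}(\mc V,\mc V)$ is zero if $I$ is homogeneous for the polynomial degree, and is one dimensional otherwise.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{thm:fin}, it suffices to consider the cochains $Y$ with $EY=0$ or $EY=Y$. Such a cochain is determined by $Y_\la(L^{\otimes n})$, which has weight $n$ or $n+1$. By averaging, this value has a skewsymmetric representative in $\mc V[\la_1,\dots,\la_n]$, which is divisible by $\prod_{i<j}(\la_i-\la_j)$. For $Y\neq0$ we get $\binom n2\leq n+1$, that is, $n\leq3$. Since $(\la_1+\dots+\la_n)1=0$ in $\mc V\langle n\rangle$, the possible values for $n=0,1,2,3$ are spanned, respectively, by
$$
1\,;\qquad L\,;\qquad(\la_1-\la_2)L\ \text{ and }\ \la_1^3\,;\qquad\prod_{1\leq i<j\leq3}(\la_i-\la_j)\,.
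$$

Suppose that $n\geq2$ and that, after eliminating $\la_n$, the value $Y_\la(L^{\otimes n})$ is a nonzero scalar polynomial $g$. Put $\nu=\la_1+\dots+\la_{n-1}$. By sesquilinearity and the Leibniz rule, for $a\in\mc Vir^0$ we have
$$
Y_\la(L^{\otimes(n-1)}\otimes a)=g\sum_{k\geq0}\nu^k\frac{\partial a}{\partial L^{(k)}}\quad\text{modulo }I\,.
$$
This must vanish for $a\in I$. Then $I$ is stable under all partial derivatives, so it contains $1$, a contradiction.

The value $(\la_1-\la_2)L$ belongs to the cocycle $X\neq0$. Hence our subcomplex is $\mb FX$ in degree $2$ and is zero in degree $3$. In degree $0$, it is spanned by the cocycle $\tint1$. In degree $1$, the only candidate is the polynomial degree operator $D$, given by $D(L)=L$. It is defined on $\mc V$ exactly when $I$ is homogeneous, and then $dD=2X-X=X$. The theorem follows.
\end{proof}

\end{document}
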